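# A short proof for the next-to-minimal weights of binary projective Reed–Muller codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho and Neumann determined the next-to-minimal weights of the binary projective Reed–Muller codes and compared them with those of the affine codes. We prove their theorem from the definitions, by one short induction on the degree. The proof treats both families at once and assumes nothing about their minimum distances or second weights.

## 1. The theorem and its background

All polynomials are over $\mathbb F_2$. The *weight* of a function is the number of points at which it equals $1$.

The Reed–Muller code $\mathrm{RM}(m,r)$ consists of the functions on $\mathbb F_2^m$ given by polynomials of degree at most $r$. The projective Reed–Muller code $\mathrm{PRM}(n,d)$ consists of the functions on $\mathbb P^n(\mathbb F_2)=\mathbb F_2^{n+1}\setminus\{0\}$ given by forms (homogeneous polynomials) of degree $d$, together with $0$. We write $W^{(2)}$ for the next-to-minimal weight of a code, that is, its second smallest nonzero weight.

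**Theorem** (Carvalho–Neumann [3, Theorem 3.1]). *For $2\le d\le n$, the next-to-minimal weights are as follows.*

| Range | $W^{(2)}_{\mathrm{PRM}}(n,d)$ | $W^{(2)}_{\mathrm{RM}}(n,d-1)$ |
|---|---|---|
| $2=d<n$ | $3\cdot 2^{n-2}$ | $2^n$ |
| $2<d<n$ | $3\cdot 2^{n-d}$ | $3\cdot 2^{n-d}$ |
| $d=n$ | $4$ | $4$ |

*In particular, the two weights are equal unless $d=2$ and $n\ge3$, in which case the projective one is smaller.*

In the notation $k=d-2$ of [3], the three rows are the cases $k=0$ with $n\ge 3$, then $0<k<n-2$, and finally $k=n-2\ge0$.

### Previous proofs

The proof in [3] imports two theorems. One is the minimum distance of projective Reed–Muller codes, due to Serre [11] and Sørensen [12]. The other is the next-to-minimal weight of affine Reed–Muller codes, quoted from [1]. Four auxiliary results [3, 2.4–2.7] reduce most of the problem to these theorems, and a separate case analysis excludes weight $3$ when $d=n$. The sequel [4] and Datta's alternative approach [5] concern fields with at least three elements.

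One can also deduce the theorem from stronger results on affine codes. Berlekamp and Sloane [2] proved that every nonzero weight of $\mathrm{RM}(m,r)$ below $2^{m-r+1}$ has the form $2^{m-r+1}-2^i$. Kasami and Tokura [9] classified the words of these weights. Huang, Ofek and Reichstein [8] recently showed that this restriction on weights also follows from the Hoffmann–Vishik–Karpenko gap theorem for quadratic forms. Each of these results implies the lemma in Section 2, but such a deduction leaves the difficulty inside the cited theorem.

### What is new

The contribution is the proof; the statements of the theorem and the lemma are known. Two familiar ideas are used.

- We count around a maximal subspace that misses the support, as in [3, Propositions 2.6 and 2.7]. Arguments that find a hyperplane missing the support go back to Delsarte, Goethals and MacWilliams [6] and to Erickson [7].
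- We use the fact that the discrete derivative $f(x)+f(x+a)$ lowers the degree. This is a standard tool for Reed–Muller weights; see, for example, [10].

In [3], the count needs the known minimum distance as input, and the conclusion needs the known affine second weight. We observe that, if one works with affine subspaces and uses the derivative, *both imported theorems are replaced by a single induction hypothesis*. The case analysis for $d=n$ is replaced by a parity remark. I am not aware of this argument in the literature. No cited result is used below.

## 2. The gap lemma

A *flat* is a translate of a linear subspace of $\mathbb F_2^m$. The *density* of a polynomial $f$ on a flat $A$ is the proportion of points of $A$ at which $f=1$.

**Lemma.** *Let $f$ be a polynomial of degree at most $r$ that does not vanish identically on a flat $A$. Then the density of $f$ on $A$ is either exactly $2^{-r}$ or at least $\frac32\cdot2^{-r}$.*

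*Proof.* We use induction on $r$. If $f$ has no zero in $A$, the density is $1$ and the claim holds. This covers $r=0$.

Otherwise, choose a maximal flat $Z\subset A$ on which $f$ vanishes. Then $A$ is partitioned into $t$ translates of $Z$, where $t\ge2$ is a power of $2$. Let $Z+a$ be any of these translates other than $Z$.

Over $\mathbb F_2$ the union $Z\cup(Z+a)$ is a flat. By maximality, $f$ therefore does not vanish identically on $Z+a$. For $x\in Z+a$ we have $x+a\in Z$, so
$$f(x)=f(x)+f(x+a)\qquad\text{on } Z+a .$$
The polynomial on the right has degree at most $r-1$, because the terms of degree $r$ cancel. By induction, the density of $f$ on $Z+a$ is either exactly $2\cdot2^{-r}$ or at least $3\cdot 2^{-r}$.

If $t=2$, the density on $A$ is half the density on $Z+a$, and the claim follows. If $t\ge4$, the density on $A$ is at least
$$\frac{t-1}{t}\cdot 2\cdot 2^{-r}\ \ge\ \frac32\cdot2^{-r}. \qquad\square$$

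## 3. Proof of the theorem

A form of positive degree vanishes at the origin, so it has the same weight on $\mathbb P^n(\mathbb F_2)$ as on $\mathbb F_2^{n+1}$. For both codes, then, we are counting weights on $\mathbb F_2^m$ of polynomials of degree at most $r$ in $x_1,\dots,x_m$, where
$$(m,r)=(n+1,\,d)\ \text{ for }\mathrm{PRM}(n,d),\qquad (m,r)=(n,\,d-1)\ \text{ for }\mathrm{RM}(n,d-1).$$
In the projective case only forms of degree $r$ are allowed.

Put $\delta=2^{m-r}$, which equals $2^{n+1-d}$ in both cases. The form $x_1\cdots x_r$ has weight $\delta$. By the lemma with $A=\mathbb F_2^m$, every nonzero weight other than $\delta$ is at least $\frac32\delta$. It remains to identify the next weight that occurs. Empty products below are equal to $1$.

**Case $d<n$ and $r\ge2$.** Here $r+2\le m$. The polynomial $x_1x_2+x_3x_4$ equals $1$ at exactly $6$ points of $\mathbb F_2^4$. Hence the degree-$r$ form
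$$(x_1x_2+x_3x_4)\,x_5\cdots x_{r+2}$$
has weight $6\cdot2^{m-r-2}=\frac32\delta$. Thus $W^{(2)}=\frac32\delta=3\cdot2^{n-d}$.

**Case $d<n$ and $r=1$.** This occurs only for the affine code with $d=2$. A nonconstant affine function on $\mathbb F_2^n$ has weight $2^{n-1}$, and the constant $1$ has weight $2^n$. Thus $W^{(2)}=2^n$.

**Case $d=n$.** Here $r=m-1$ and $\delta=2$. A monomial of degree less than $m$ omits a variable, so it has even weight. Sums of words of even weight have even weight, so weight $3$ does not occur. The monomial $x_1\cdots x_{r-1}$ has weight $4$. In the projective case $r\ge2$, and the same function is given by the degree-$r$ form $x_1^2x_2\cdots x_{r-1}$. Thus $W^{(2)}=4$.

This gives all six entries of the table. $\square$
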